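\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\vphi}{\varphi}
\newcommand{\nz}{\mathbb Z}
\newcommand{\Uq}{U_q(\widehat{\mathfrak{sl}}(2))}
\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{lemma}[thm]{Lemma}
 \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
 \newtheorem{defn}{Definition}[section]

\begin{document}
\title[Difference equations from one commutator]{Difference equations of quantum currents and quantum parafermions from one commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding and Feigin showed that, on an integrable highest weight module of $\Uq$ of level $k$, the products of $k$ currents $x^\pm$ at points in ratio $q^2$ obey $q$-difference equations and are vertex operators. We prove this from one commutator and a linear bound on the weights, without bosonization or comultiplication. The same commutator gives the integrability condition of Ding and Miwa and the duality between the two families of quantum parafermions.
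\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}

On an integrable highest weight module of $\widehat{\mathfrak{sl}}(2)$ of level $k$, the currents $e(z)$ and $f(z)$ have vanishing $(k+1)$-st powers. Their $k$-th powers solve first order differential equations and are therefore vertex operators \cite{LP}.

In Drinfeld's realization of $\Uq$ \cite{Dr}, the currents $e(z)$ and $f(z)$ become $x^+(z)$ and $x^-(z)$, and the two halves of the Cartan current become $\vphi(z)$ and $\psi(z)$. The powers are replaced by
\begin{align*}
E_n(z)&=x^+(z)x^+(zq^2)\cdots x^+(zq^{2n-2}),\\
F_n(z)&=x^-(zq^{2n-2})\cdots x^-(zq^2)x^-(z).
\end{align*}
Ding and Miwa \cite{DM} proved that $E_{k+1}=F_{k+1}=0$ at level $k$. The main theorem of Ding and Feigin \cite{DF}, whose $m$ is our $k-1$, says that
\begin{align}
E_k(zq^2)&=\vphi(zq^{k/2})^{-1}\,E_k(z)\,\psi(zq^{3k/2}),\label{mainE}\\
F_k(zq^2)&=\vphi(zq^{3k/2})\,F_k(z)\,\psi(zq^{k/2})^{-1},\label{mainF}
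\end{align}
and that $E_k(z)$ and $F_k(z)$ are vertex operators.\footnote{In the arXiv version of \cite{DF}, the introduction and the last line of the theorem for $x^-$ have sign misprints in the arguments of $\vphi$ and $\psi$. Equation \eqref{mainF} agrees with the tensor product form of that theorem and with the level one formula given there.}

Both papers start from the bosonic level one modules of Frenkel and Jing \cite{FJ}. They embed the given module in a $k$-fold tensor product carrying the Drinfeld comultiplication, expand the product of currents, and determine which terms survive. The later treatments known to us either quote these results \cite{K1,Koz} or again build level $k$ from level one by a comultiplication, as in the elliptic case \cite{Fa} and for quantum vertex algebras \cite{K2}.

Here we stay inside the given module. The commutator of $E_{n+1}(z)$ with a mode of $x^-$ has only two terms. For $n>k$, a combination of two modes isolates $E_n$, and an induction on degrees gives $E_n=0$. For $n=k$, the commutator is then equation \eqref{mainE}. No result of \cite{DM} or \cite{DF} is assumed. The only fact we take from representation theory is the symmetry of the weights of a finite-dimensional $U_q(\mathfrak{sl}(2))$-module.

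Obtaining further relations by commuting $e(z)^{k+1}=0$ with $f$ is a familiar classical device; see \cite{MP}. Products of currents at shifted points are also a standard tool; see \cite{FJMM}. What we add is the induction in Proposition~\ref{nil}, which makes the commutator prove the vanishing as well.

Section 2 proves the theorem. In Section 3 we use the commutator once more, to compare the parafermions of $x^+$ and $x^-$ and to show that the lattice parts of the two vertex operators are inverse to each other.

\section{Difference equations and vertex operators}

The ground field has characteristic zero and contains $q^{1/2}\ne0$, where $q$ is not a root of unity. Put $[r]=(q^r-q^{-r})/(q-q^{-1})$ and fix an integer $k\geq1$. We recall Drinfeld's relations, written for weight modules of level $k$.

\begin{defn}
The generators are $h$, $a_r$ $(r\in\nz\setminus\{0\})$ and $x^\pm_r$ $(r\in\nz)$. Set $x^\pm(z)=\sum_r x^\pm_rz^{-r}$ and
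\begin{align*}
\vphi(z)&=\sum_r\vphi_rz^{-r}=q^{-h}\exp\Big(-(q-q^{-1})\sum_{r>0}a_{-r}z^r\Big),\\
\psi(z)&=\sum_r\psi_rz^{-r}=q^{h}\exp\Big((q-q^{-1})\sum_{r>0}a_{r}z^{-r}\Big).
\end{align*}
The relations are $[h,a_r]=0$, $[h,x^\pm(z)]=\pm2x^\pm(z)$ and
\begin{gather}
[a_r,a_s]=\delta_{r+s,0}\frac{[2r][kr]}{r},\qquad
[a_r,x^\pm(z)]=\pm\frac{[2r]}{r}q^{\mp k|r|/2}z^rx^\pm(z),\label{heis}\\
(z-q^{\pm2}w)x^\pm(z)x^\pm(w)=(q^{\pm2}z-w)x^\pm(w)x^\pm(z),\label{xx}\\
(q-q^{-1})[x^+_s,x^-_r]=q^{k(s-r)/2}\psi_{r+s}-q^{k(r-s)/2}\vphi_{r+s}.\label{pm}
\end{gather}
\end{defn}

Summing \eqref{pm} over $s$ and exponentiating \eqref{heis}, we get
\begin{equation}\label{pm2}
(q-q^{-1})[x^+(z),x^-_r]=(zq^{-k})^r\psi(zq^{-k/2})-(zq^{k})^r\vphi(zq^{k/2}),
\end{equation}
\begin{equation}\label{move}
\begin{split}
\psi(zq^{-k/2})\,x^+(w)&=\gamma(w/z)\,x^+(w)\,\psi(zq^{-k/2}),\\
x^+(w)\,\vphi(zq^{k/2})&=\gamma(z/w)\,\vphi(zq^{k/2})\,x^+(w),
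\end{split}
\end{equation}
where $\gamma(u)=(q^2-u)/(1-q^2u)$ is expanded at $u=0$.

Let $V$ be an integrable highest weight module of level $k$. It is a direct sum of finite-dimensional spaces $V_{\mu,d}$, where $\mu\in\nz$ is the eigenvalue of $h$ and $d\geq0$ is the degree. A generator with index $r$ lowers the degree by $r$. Integrability means that the two copies of $U_q(\mathfrak{sl}(2))$ given by $(x^+_0,x^-_0,h)$ and $(x^-_1,x^+_{-1},k-h)$ act locally finitely. The weights of a finite-dimensional $U_q(\mathfrak{sl}(2))$-module are symmetric about zero \cite[Ch.~2]{Ja}. Hence, if $V_{\mu,d}\neq0$, then $V_{-\mu,d}\ne0$ and $V_{2k-\mu,\,d+k-\mu}\ne0$. Since degrees are nonnegative,
\begin{equation}\label{bound}
|\mu|\leq d+k\qquad\text{whenever }V_{\mu,d}\neq0.
\end{equation}
From now on we use only the relations, the grading and \eqref{bound}. In particular, the results also hold on the $k$-fold tensor products used in \cite{DF}, since \eqref{bound} is additive.

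A \emph{component} of an operator is its block between two of the spaces $V_{\mu,d}$, and all identities are meant componentwise. A power series in the $a_{-r}z^r$ placed on the left, or in the $a_rz^{-r}$ placed on the right $(r>0)$, contributes only finitely many terms to each component. The first lemma is standard (cf.\ \cite{En}) and serves to define $E_n$.

\begin{lemma}\label{rat}
Each component of $x^+(z_1)\cdots x^+(z_n)$ is the expansion, in powers of the $z_{i+1}/z_i$, of a Laurent polynomial divided by $\prod_{i<j}(z_i-q^2z_j)$.
\end{lemma}

\begin{proof}
As degrees are nonnegative, a component is a monomial times a power series in the $z_{i+1}/z_i$. Multiply it by $\prod_{i<j}(z_i-q^2z_j)$. The result is homogeneous, its exponents of $z_n$ are bounded below, and it is skew-symmetric by \eqref{xx}. So the exponents of all the variables are bounded below, and it is a Laurent polynomial.
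\end{proof}

The denominator is nonzero at $z_j=zq^{2j-2}$. As in \cite{DM,DF}, $E_n(z)$ is defined by evaluating there, and $E_0=1$. Its component from $V_{\mu,d}$ to $V_{\mu+2n,d'}$ is $z^{d'-d}$ times a constant map.

\begin{lemma}\label{key}
For $n\geq0$ and $r\in\nz$,
\begin{multline*}
(q-q^{-1})[E_{n+1}(z),x^-_r]\\
=(zq^{2n-k})^r\,E_n(z)\,\psi(zq^{2n-k/2})-(zq^{k})^r\,\vphi(zq^{k/2})\,E_n(zq^2).
\end{multline*}
\end{lemma}

\begin{proof}
Let $X=x^+(z_0)\cdots x^+(z_n)$, and let $X_j$ be this product with $x^+(z_j)$ omitted. Apply \eqref{pm2} to each factor, and use \eqref{move} to bring $\psi$ to the right and $\vphi$ to the left:
\begin{align*}
(q-q^{-1})[X,x^-_r]={}&\sum_{j}(z_jq^{-k})^r\prod_{i>j}\gamma(z_i/z_j)\;X_j\,\psi(z_jq^{-k/2})\\
&-\sum_{j}(z_jq^{k})^r\prod_{i<j}\gamma(z_j/z_i)\;\vphi(z_jq^{k/2})\,X_j.
\end{align*}
By Lemma~\ref{rat}, the components of every term are rational functions, regular at $z_j=zq^{2j}$. Evaluate there. Since $\gamma(q^2)=0$, only $j=n$ remains in the first sum and only $j=0$ in the second.
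\end{proof}

\begin{prop}\label{nil}
$E_n(z)=0$ for all $n>k$.
\end{prop}

\begin{proof}
Combining the cases $r=1$ and $r=0$ of Lemma~\ref{key} removes $\vphi$:
\begin{equation}\label{step}
(q-q^{-1})\big[E_{n+1}(z),\,x^-_1-zq^kx^-_0\big]
=z\,(q^{2n-k}-q^k)\,E_n(z)\,\psi(zq^{2n-k/2}).
\end{equation}
Give the component of $E_n$ from $V_{\mu,d}$ to $V_{\mu+2n,d'}$ the \emph{height}
$$s=d+d'-2n=(d+\mu)+\big(d'-(\mu+2n)\big).$$
By \eqref{bound}, a nonzero component has $s\geq-2k$. If the proposition fails, we may therefore choose, among all $n>k$, a nonzero component of least height $s$.

Take the component of \eqref{step} between the same two spaces. The left side involves components of $E_{n+1}$ of heights $s-2\pm r$ with $r=0,1$, so it vanishes. On the right, $\psi_l$ is multiplied by a component of $E_n$ of height $s-l$, so only $\psi_0=q^h$ contributes. Thus $z(q^{2n-k}-q^k)q^\mu$ times the chosen component is zero. This is impossible, since $n\neq k$.
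\end{proof}

\begin{thm}\label{thmE}
Equation \eqref{mainE} holds on $V$.
\end{thm}

\begin{proof}
Put $n=k$ and $r=0$ in Lemma~\ref{key}. The left side is zero by Proposition~\ref{nil}.
\end{proof}

To solve the equation we remove the Heisenberg part of $E_n$, in the manner of Lepowsky and Wilson \cite{LW}. Let
$$A(z)=\exp\Big(\sum_{r>0}\frac{q^{-kr/2}}{[kr]}a_{-r}z^r\Big),\qquad
B(z)=\exp\Big(-\sum_{r>0}\frac{q^{-kr/2}}{[kr]}a_{r}z^{-r}\Big),$$
and put $A_n(z)=\prod_{i=0}^{n-1}A(zq^{2i})$, $B_n(z)=\prod_{i=0}^{n-1}B(zq^{2i})$. By \eqref{heis}, for $r>0$ the commutator with $a_r$ multiplies $A(z)$ and $x^+(z)$ by the same scalar. The commutator with $a_{-r}$ does the same for $B(z)$ and $x^+(z)$. Hence
$$\Phi^+_n(z)=A_n(z)^{-1}E_n(z)B_n(z)^{-1}$$
commutes with all the $a_r$. For $n=k$ we have
$$A_k(z)=\exp\Big(\sum_{r>0}\frac{a_{-r}}{[r]}q^{(k/2-1)r}z^r\Big),\qquad
B_k(z)=\exp\Big(-\sum_{r>0}\frac{a_{r}}{[r]}q^{(1-3k/2)r}z^{-r}\Big),$$
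and so
\begin{equation}\label{AB}
A_k(zq^2)=\vphi(zq^{k/2})^{-1}q^{-h}A_k(z),\qquad
B_k(zq^2)=B_k(z)\,q^{-h}\psi(zq^{3k/2}).
\end{equation}

\begin{cor}\label{voE}
$E_k(z)$ is the vertex operator
$$E_k(z)=A_k(z)\,T\,z^{h+k}\,B_k(z),$$
where $T$ is independent of $z$, commutes with all the $a_r$, and maps $V_{\mu,d}$ to $V_{\mu+2k,\,d+\mu+k}$.
\end{cor}

\begin{proof}
By \eqref{mainE} and \eqref{AB}, $\Phi^+_k(zq^2)=q^h\Phi^+_k(z)q^h$. The component of $\Phi_k^+(z)$ from $V_{\mu,d}$ to $V_{\mu+2k,d'}$ is proportional to $z^{d'-d}$, so it vanishes unless $d'-d=\mu+k$. Hence $\Phi_k^+(z)=Tz^{h+k}$.
\end{proof}

The results for $x^-$ follow from a symmetry. The substitution
\begin{equation}\label{sym}
q^{1/2}\mapsto q^{-1/2},\qquad x^\pm_r\mapsto x^\mp_r,\qquad h\mapsto-h,\qquad a_r\mapsto-a_r
\end{equation}
fixes $\vphi(z)$ and $\psi(z)$ and preserves the relations and \eqref{bound}. So everything above remains true after it. In particular, Lemma~\ref{rat} holds for $x^-$ with denominator $\prod_{i<j}(z_i-q^{-2}z_j)$, and this defines $F_n$. The substitution takes $E_n(z)$, $A(z)$, $B(z)$ to $F_n(zq^{2-2n})$, $A(zq^k)^{-1}$, $B(zq^{-k})^{-1}$. It therefore takes $\Phi^+_n(z)$ to $\Phi^-_n(zq^{2-2n})$, where
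$$\Phi^-_n(z)=A_n(zq^k)F_n(z)B_n(zq^{-k}).$$

\begin{thm}\label{thmF}
On $V$ we have $F_n(z)=0$ for $n>k$, and equation \eqref{mainF} holds. Moreover, $F_k(z)$ is the vertex operator
$$F_k(z)=A_k(zq^k)^{-1}\,T'\,z^{k-h}\,B_k(zq^{-k})^{-1},$$
where $T'$ is independent of $z$, commutes with all the $a_r$, and lowers $h$ by $2k$.
\end{thm}

\begin{proof}
Apply \eqref{sym} to Proposition~\ref{nil}, Theorem~\ref{thmE} and Corollary~\ref{voE}. Equation \eqref{mainE} becomes
$$F_k(zq^{-2k})=\vphi(zq^{-k/2})^{-1}F_k(zq^{2-2k})\,\psi(zq^{-3k/2}),$$
which is \eqref{mainF} once $z$ is replaced by $zq^{2k}$. If $\widetilde T$ is the counterpart of $T$, then $\Phi_k^-(z)=T'z^{k-h}$ with $T'=\widetilde Tq^{(2k-2)(k-h)}$.
\end{proof}

\section{Quantum parafermions}

The operators $\Phi^\pm_n(z)$, $0\leq n\leq k$, commute with the Heisenberg algebra. Up to lattice factors, they are the quantum parafermions of \cite{DF}. We now show that the two families determine each other.

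\begin{thm}\label{dual}
For $0\leq j\leq k$,
$$\Phi^+_{k-j}(z)=q^{j^2}\,T\,z^{h+k}\,\Phi^-_j(zq^{k-2j})\,q^{-jh}.$$
\end{thm}

\begin{proof}
Put $y=zq^{-2j}$. We have $A_k(z)=A_{k-j}(z)A_j(zq^{2k-2j})$ and $B_k(y)=B_j(y)B_{k-j}(z)$, and $T$ commutes with the $a_r$. So the assertion is equivalent to
\begin{equation}\label{EF}
E_{k-j}(z)=q^{j^2}A_k(z)\,T\,z^{h+k}\,F_j(zq^{k-2j})\,B_k(y)\,q^{-jh}.
\end{equation}
For $j=0$ this is Corollary~\ref{voE}. Assume it for some $j<k$, and put $n=k-j-1$ and $w_0=zq^{2n-k}$. We multiply both sides of \eqref{EF} on the right by $(1-w/w_0)x^-(w)$. The components will turn out to be rational in $w$ and regular at $w_0$, and we evaluate them there.

In a given component, $E_{n+1}(z)x^-_r$ vanishes for $r\gg0$ and $x^-_rE_{n+1}(z)$ vanishes for $r\ll0$. Sum Lemma~\ref{key} against $w^{-r}$ over $r\leq0$. It follows that $(q-q^{-1})E_{n+1}(z)x^-(w)$ differs by a Laurent polynomial in $w$ from
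$$\frac{E_n(z)\psi(zq^{2n-k/2})}{1-w/w_0}-\frac{\vphi(zq^{k/2})E_n(zq^2)}{1-w/(zq^k)}.$$
Since $w_0\neq zq^k$, the left side of \eqref{EF} gives $(q-q^{-1})^{-1}E_n(z)\psi(yq^{3k/2-2})$.

For the right side, \eqref{heis} yields
$$B_k(y)\,q^{-jh}\,x^-(w)=\frac{q^{2j}\,x^-(w)\,B_k(y)\,q^{-jh}}{(1-w/w_0)(1-q^{-2}w/w_0)}.$$
By Lemma~\ref{rat} for $x^-$, the product $F_j(zq^{k-2j})x^-(w)$ is rational and regular at $w_0$, with value $F_{j+1}(w_0)$. Comparing the two sides, we obtain
$$E_n(z)\,\psi(yq^{3k/2-2})=q^{(j+1)^2}A_k(z)\,T\,z^{h+k}\,F_{j+1}(w_0)\,B_k(y)\,q^{-jh}.$$
By \eqref{AB}, $B_k(y)=B_k(yq^{-2})q^{-h}\psi(yq^{3k/2-2})$. Cancelling $\psi$ gives \eqref{EF} for $j+1$.
\end{proof}

\begin{cor}
The operator $T$ is invertible, and $T'=T^{-1}$.
\end{cor}

\begin{proof}
For $j=k$, Theorem~\ref{dual} reads
$$1=q^{k^2}\,T\,z^{h+k}\,T'\,(zq^{-k})^{k-h}\,q^{-kh}=TT'.$$
Thus $T$ has a right inverse. By the symmetry \eqref{sym}, so does $\widetilde T$, and hence so does $T'$. Therefore $T'$ is invertible, with inverse $T$.
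\end{proof}

At level one, $T$ is the translation $e^\alpha$, and Corollary~\ref{voE} and Theorem~\ref{thmF} are the formulas of \cite{FJ}. Theorem~\ref{dual} is the counterpart of the identity $\phi^{+m,N}=\phi^{-m,m-N-1}$ of \cite{DF}, with $j=m-N$ and with the lattice factors and the shift of the argument written out. Its classical model is in \cite{LP}, and the operators with $n=1$ go back to \cite{BV}. Ding and Feigin also split their parafermions into summands indexed by tensor factors and list exchange relations for them. Those summands belong to the tensor product model, and we have not considered them.

\end{document}
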